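\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{\textbf{On the F\'ary--Milnor theorem in the M\"obius space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the local M\"obius invariants of a closed curve in the conformal sphere $\Q_3$ restrict its knot type. The first conformal curvature defines a Hill operator, which in Euclidean terms is $-\di^2/\di t^2-\kappa^2/4$, and the number of its negative eigenvalues is a M\"obius invariant. We prove that the bridge number of a knot is at most an absolute constant times the square of this number. We then construct knots for which the exponent $2$ is attained, so that the linear law of Milnor's Euclidean theorem fails in conformal geometry. As a consequence, the bridge number is bounded by a constant times the product of the conformal length and the total negative first conformal curvature. Moreover, a family of knot types can be realized with a bounded number of negative eigenvalues if and only if its bridge numbers are bounded.
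\end{abstract}

\section{Introduction}

The local theory of curves in the conformal sphere $\Q_3$ is classical. A generic curve carries a conformal arclength $s$ and two conformal curvatures $\mu_1,\mu_2$, which determine it up to a M\"obius transformation; see \cite{CSW} and, in every dimension, the paper \cite{MMR} of Magliaro, Mari and Rigoli. Much less is known about the relation between these invariants and the global shape of a closed curve. The integral of $\mu_2$ agrees modulo $2\pi$ with the total Euclidean torsion \cite{CSW,MMR}, and Langevin and Solanes \cite{LS} bounded it from below when $\mu_2$ does not vanish. The conformal geodesics were integrated in \cite{Mu,MMR}, and the closed ones were classified by Musso and Nicolodi \cite{MN}.

In Euclidean geometry, the basic link between curvature and topology is the theorem of F\'ary and Milnor \cite{Fa,Mi}. In Milnor's form it reads
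\begin{equation}\label{milnor}
\int_K\kappa\,\di t\ \ge\ 2\pi\,\br(K).
\end{equation}
Here $t$ and $\kappa$ are the Euclidean arclength and curvature of the knot $K$. The bridge number $\br(K)$ is the least number of local minima of a height function on a curve isotopic to $K$. The purpose of this paper is to find the counterpart of \eqref{milnor} in M\"obius geometry.

The invariant that replaces the total curvature comes from $\mu_1$. Consider the quadratic forms
\begin{equation}\label{forms}
\int_K\Big(\dot y^2+\frac{\mu_1}{2}\,y^2\Big)\di s,
\qquad
\int_K\Big(y'^2-\frac{\kappa^2}{4}\,y^2\Big)\di t .
\end{equation}
They are equivalent, and the second makes sense on every closed immersed curve. We call their index the \textbf{conformal index} of $K$ and denote it by $\ind(K)$. The underlying Hill equation is the one which defines the projective parameters of the curve \cite{BE} and Ahlfors' Schwarzian derivative \cite{Ah}. Our main result is the following (Theorems \ref{upper} and \ref{sharp}).

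\begin{theorem*}
There is an absolute constant $C$ such that every smooth knot or link $K\subset\Q_3$ satisfies
\[
\br(K)\le C\,\ind(K)^2 .
\]
The exponent is optimal: for every even $M\ge2$ there is a knot with $\ind(K)\le CM$ and $\br(K)\ge M(M-1)/2$.
\end{theorem*}

In terms of the conformal Frenet apparatus, this gives an integral inequality of the same kind as \eqref{milnor} (Corollary \ref{integral}).

\begin{corollary*}
Every generic knot in $\Q_3$ satisfies
\[
\br(K)\le C\int_K\di s\int_K\max\{-\mu_1,0\}\,\di s .
\]
\end{corollary*}

Conversely, every knot type has a representative with $\ind\le4\br$ (Proposition \ref{converse}). Hence a family of knot types can be realized with bounded conformal index exactly when its bridge numbers are bounded. The operator $-\di^2/\di t^2-\kappa^2/4$ is also the effective Hamiltonian of a thin quantum waveguide \cite{DE}. The theorem says that knotting forces it to have at least $c\sqrt{\br(K)}$ negative eigenvalues, and that the square root cannot be improved.

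The closest earlier results are due to Chuaqui and Gevirtz \cite{CG}, who proved that a sharp bound on Ahlfors' Schwarzian makes a curve simple, and to Chuaqui \cite{Ch}, who obtained a sharp Schwarzian criterion for a closed curve to be unknotted. To our knowledge, no restriction on the knot type was known beyond that threshold. The M\"obius energy bounds the crossing number \cite{FHW}, but it is not built from local invariants, and only finitely many knot types occur below each of its levels. We determine the optimal order of growth only, and we make no attempt to find the best constant $C$.

Milnor's averaging argument does not apply directly, because the index does not control the total curvature. A curve of bounded index may spiral over arbitrarily many scales, around several different points. The way out is that such spirals are \emph{exactly} monotone with respect to the distance from their centres, a property that we derive from the convexity principle of \cite{CG}. We use spheres around these centres at most scales, and Milnor's averaging at the remaining ones. The quadratic growth has a simple cause: at a bounded cost in index, one strand can wind in an arbitrary way among all the others.

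Section \ref{sec:index} recalls the index form and its invariance. In Section \ref{sec:arcs} we cut a curve into arcs adapted to the Hill equation and study their Euclidean shape. The upper bound is proved in Section \ref{sec:bound}, and the examples are built in Section \ref{sec:examples}. A topological proposition is postponed to the Appendix. Throughout, $C$ denotes an absolute constant which may change from line to line.

\section{The index form of a closed curve: a short review}\label{sec:index}

We regard $\Q_3$ as the space of rays in the positive light cone of $\R^5$, endowed with the Lorentzian product
\[
\pair{v,w}=v^1w^1+v^2w^2+v^3w^3-v^0w^4-v^4w^0 .
\]
The Euclidean space is embedded in $\Q_3$ by $x\mapsto(1:x:|x|^2/2)$, and M\"obius transformations act as linear isometries. Let $K$ be a closed immersed curve, possibly with several components, and let $e$ be a lift of $K$ to the cone. Choose a parameter $u$ with $\pair{e',e'}=1$, and set
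\[
V_e=\tfrac14\pair{e'',e''},\qquad Q_e(y)=\int_K\big(y'^2-V_e\,y^2\big)\di u,\qquad y\in H^1(K).
\]

\begin{proposition}\label{invariance}
If $\tilde e=\lambda e$ with $\lambda>0$, then $Q_{\tilde e}(\lambda^{1/2}y)=Q_e(y)$.
\end{proposition}

\begin{proof}
Put $\varphi=\log\lambda$. We have $\di\tilde u=\lambda\,\di u$, and the second derivative of $\tilde e$ with respect to $\tilde u$ is $\lambda^{-1}(e''+\varphi'e'+\varphi''e)$. Since $\pair{e,e'}=\pair{e',e''}=0$ and $\pair{e,e''}=-1$, we obtain
\[
V_{\tilde e}=\lambda^{-2}\big(V_e+\tfrac14\varphi'^2-\tfrac12\varphi''\big).
\]
The two integrands therefore differ by $\di(\varphi'y^2/2)$.
\end{proof}

\begin{definition}
The \emph{\textbf{conformal index}} $\ind(K)$ is the largest dimension of a subspace of $H^1(K)$ on which $Q_e$ is negative definite.
\end{definition}

By Proposition \ref{invariance}, it is independent of the lift and M\"obius invariant. If $K$ is parametrized by $\gamma(t)\in\R^3$, the lift $e=(1,\gamma,|\gamma|^2/2)$ gives $u=t$ and $V_e=\kappa^2/4$. If $K$ is generic, that is, $1$-generic in the sense of \cite{MMR}, its conformal Frenet frame satisfies
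\[
\dot e_0=e_1,\qquad \dot e_1=\mu_1e_0+e_4,\qquad \pair{e_0,e_4}=-1,\qquad \pair{e_4,e_4}=0 .
\]
The lift $e_0$ thus gives $u=s$ and $V_{e_0}=-\mu_1/2$. These are the two forms in \eqref{forms}.

Testing with constants in the Euclidean form shows that each component contributes at least $1$ to the index. It contributes at most $2$ to the nullity. Upper bounds for the index will come from the next observation.

\begin{lemma}\label{cutting}
Suppose that $q$ points cut $K$ into arcs, each of which satisfies, after a suitable M\"obius transformation,
\begin{equation}\label{hardy}
t\,\kappa(t)<1,\qquad 0\le t\le\ell,
\end{equation}
where $t$ is measured from one of its endpoints. Then $\ind(K)\le q$.
\end{lemma}

\begin{proof}
Hardy's inequality $\int y'^2\ge\int y^2/(4t^2)$ holds when $y(0)=0$. Hence the index form is non-negative on the functions vanishing at the $q$ points, and these form a subspace of codimension $q$.
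\end{proof}

Note that \eqref{hardy} passes to subarcs and survives $C^2$-small perturbations.

\section{Euclidean properties of Hill arcs}\label{sec:arcs}

From now on curves lie in $\R^3$ and are parametrized by arclength. For $c\in\R^3$ we write $r_c=|x-c|$, and we use the same symbol for the restriction of this function to a curve. We consider the Hill equation
\begin{equation}\label{hill}
y''+\frac{\kappa^2}{4}\,y=0 .
\end{equation}
The following lemma is the Euclidean form of the convexity property used in \cite{CG}.

\begin{lemma}\label{wronskian}
Let $y>0$ solve \eqref{hill} on an interval where $r=r_c>0$. Then $G_c=r'y-ry'$ is non-decreasing there.
\end{lemma}

\begin{proof}
Put $\sigma=\sqrt{1-r'^2}$. Since $\gamma''$ is orthogonal to $\gamma'$,
\[
r''=\frac{\sigma^2+\gamma''\cdot(\gamma-c)}{r}\ \ge\ \frac{\sigma^2}{r}-\kappa\sigma\ \ge\ -\frac{\kappa^2}{4}\,r .
\]
Therefore $G_c'=y\,(r''+\kappa^2r/4)\ge0$.
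\end{proof}

\begin{definition}
An arc $\gamma:[0,\ell]\to\R^3$ is a \emph{\textbf{Hill arc}} if \eqref{hill} has a solution with $y>0$ and $y'\ge0$ on $(0,\ell]$. The point $p=\gamma(0)$ is its \emph{\textbf{origin}}. Its \emph{\textbf{pieces}} are the subarcs corresponding to the non-empty intervals $[\lambda^h,\lambda^{h+1}]\cap[0,\ell]$, where $h\in\mathbb Z$ and $\lambda=401/400$.
\end{definition}

\begin{proposition}\label{decomposition}
A closed curve $K$ can be cut into at most $8\ind(K)$ Hill arcs.
\end{proposition}

\begin{proof}
We may assume that $K$ is connected, of length $L$. Take a non-trivial solution of \eqref{hill} on $[0,L]$ with $y(0)=0$, and let $0=t_0<\dots<t_q\le L$ be its zeros. The restrictions of $y$ to the intervals $[t_{i-1},t_i]$, extended by zero, span a $q$-dimensional space on which the index form vanishes. Hence $q\le\ind(K)+2$.

On each of these intervals, and on $[t_q,L]$, the function $|y|$ is concave. Cut the interval at a maximum point of $|y|$ and orient both halves towards that point. This produces at most $2q+2\le2\ind(K)+6\le8\ind(K)$ Hill arcs.
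\end{proof}

On a Hill arc set $v=y'/y\ge0$. Concavity of $y$ gives $v(t)\le1/t$, while \eqref{hill} gives $v'=-v^2-\kappa^2/4$. Thus $v$ is non-increasing and $\int_t^\ell\kappa^2\le4v(t)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{turning}
\int_{t_1}^{t_2}\kappa\,\di t\ \le\ 2\sqrt{(t_2-t_1)\,v(t_1)}\ \le\ 2\sqrt{\frac{t_2-t_1}{t_1}} .
\end{equation}

\begin{proposition}\label{shape}
Let $\gamma$ be a Hill arc with origin $p$.
\begin{itemize}
\item[$(i)$] On $(0,\ell]$ we have $r_p'\ge v\,r_p\ge0$ and $t/20\le r_p\le t$.
\item[$(ii)$] The part of $\gamma$ where $a\le r_p\le b$ has total curvature at most $C(1+\log(b/a))$.
\item[$(iii)$] Every piece has total curvature at most $1/10$. For each $\delta>0$, at most $C$ pieces contain a point with $\delta/2\le r_p\le2\delta$.
\item[$(iv)$] The length of $\gamma$ inside any ball of radius $R$ is at most $CR$.
\end{itemize}
\end{proposition}

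\begin{proof}
As $t\to0$ we have $G_p\to y(0)\ge0$. By Lemma \ref{wronskian}, $r_p'\ge v\,r_p\ge0$ as long as $r_p>0$, hence on all of $(0,\ell]$. By \eqref{turning}, the total curvature on $[4t/5,t]$ is at most $1$. The corresponding chord is therefore at least $(t/5)\cos1\ge t/10$. It is also at most $2r_p(t)$, and $(i)$ follows.

In $(ii)$ the parameter lies in $[a,20b]$, and by \eqref{turning} each interval $[t,2t]$ contributes at most $2$. Item $(iii)$ follows in the same way from \eqref{turning} and $(i)$.

For $(iv)$, let $\delta$ be the distance from $p$ to the centre of the ball. If $\delta\le2R$, only parameters $t\le60R$ are involved. Otherwise, by $(iii)$, at most $C$ pieces meet the ball, and each has length at most $2R/\cos(1/10)$ inside it.
\end{proof}

We now locate the critical points of the distance from an arbitrary point $c$. Note that $r_c$ is monotone away from a bounded range of scales, even though in case $(ii)$ below the arc may be almost tangent to the spheres around $c$ at many scales.

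\begin{proposition}\label{windows}
Let $\gamma$ be a Hill arc with origin $p$, and let $c\in\R^3$.
\begin{itemize}
\item[$(i)$] Let $J$ be a piece, and let $x\in J\setminus\{c\}$ satisfy $r_c(x)\ge10\dist(c,J)$. Then $x$ is not a critical point of $r_{c+\eta}$ on $\gamma$, for any $\eta$ with $|\eta|\le r_c(x)/10$.
\item[$(ii)$] There is $R>0$ such that all positive critical values of $r_c$ on $\gamma$ which are at least $800|p-c|$ lie in $[R/2,2R]$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Let $x_0$ be a point of $J$ closest to $c$. The chord $x-x_0$ makes an angle at most $1/10$ with the tangent line at $x$. Each of the angles between $x-x_0$ and $x-c$, and between $x-c$ and $x-c-\eta$, is at most $\arcsin(1/10)$. Thus $x-c-\eta$ is not orthogonal to the tangent line.

$(ii)$ Put $\delta=|p-c|$ and $r=r_c$. We may assume that such critical values exist. Let $t_1$ be the first parameter at which one of them is taken, and set $R=r(t_1)\ge800\delta$. At $t_1$ we have $\gamma'\cdot(\gamma-c)=0$, so that
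\[
r_pr_p'=\gamma'\cdot(c-p)\le\delta,\qquad r_p\ge R-\delta .
\]
Proposition \ref{shape} $(i)$ then gives
\[
v(t_1)\le\frac{\delta}{(R-\delta)^2}\le\frac1{400R}.
\]
Since $r_p$ is non-decreasing, $r\ge R-2\delta\ge R/2$ for all $t\ge t_1$. On $[t_1,t_1+R]\cap[0,\ell]$ we have $r\le2R$, and by \eqref{turning} the total curvature there is at most $1/10$. If $\ell\le t_1+R$, we are done.

Otherwise, integrate $(rr')'=1+\gamma''\cdot(\gamma-c)\ge1-2R\kappa$ up to $t_2=t_1+R$. This gives $(rr')(t_2)\ge4R/5$, whence
\[
\frac{r'}{r}(t_2)\ge\frac1{5R}>v(t_2).
\]
So $G_c(t_2)>0$. By Lemma \ref{wronskian}, $r'>vr\ge0$ on $[t_2,\ell]$, and there are no further critical points.
\end{proof}

\section{The bound for the bridge number}\label{sec:bound}

We first need a version of the bridge number for tangles. In this section $K$ is a real analytic link, and sets and homeomorphisms are subanalytic, hence tame. Call a compact convex body $D$ \textbf{admissible} if $K$ meets $\partial D$ at finitely many points and crosses it at each of them. Let $\beta(D)$ be the least number of local minima of $|h|$ on $K\cap D$, over all homeomorphisms $h$ of $D$ onto the unit ball with $0\notin h(K\cap D)$. If $K$ lies in the interior of $D$, then $\beta(D)=\br(K)$. The following gluing rules are proved in the Appendix.

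\begin{proposition}\label{gluing}
\begin{itemize}
\item[$(i)$] Let $\Phi$ be continuous, with $\Phi(c)=0$, and strictly increasing to infinity along every ray from $c$. Suppose that $D^\pm=\{\Phi\le\tau^\pm\}$ are admissible, where $0<\tau^-<\tau^+$. If $\Phi|_K$ has $N$ local minima in $D^+\setminus D^-$, then
\[
\beta(D^+)\le\beta(D^-)+N .
\]
\item[$(ii)$] Let $D$ be admissible, let $D_1,\dots,D_q$ be disjoint admissible bodies in its interior, and put $E=D\setminus\bigcup_iD_i$. Then
\[
\beta(D)\le\sum_i\beta(D_i)+\frac1\pi\int_{K\cap E}\kappa\,\di t+2\,\#(K\cap\partial E).
\]
\end{itemize}
\end{proposition}

\begin{theorem}\label{upper}
Every smooth link $K\subset\Q_3$ satisfies $\br(K)\le C\ind(K)^2$.
\end{theorem}

\begin{proof}
We may assume that $K\subset\R^3$. A $C^2$-small perturbation preserves the link type and raises the index by at most the nullity, hence by at most $2\ind(K)$. So we may also assume that $K$ is real analytic. By Proposition \ref{decomposition}, it suffices to prove that $\br(K)\le Cn^2$ when $K$ is cut into $n$ Hill arcs. Let $P$ be the set of their origins. Then $|P|\le n$, and each point of $P$ is the origin of at most two arcs.

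\medskip
\noindent\emph{Step 1: the tree of clusters.}
For a non-empty $S\subset P$, let $\delta_S$ be its diameter and let $d_S=\dist(S,P\setminus S)$, with $d_P=\infty$. Put $\Lambda=10^5$, and call $S$ a \textbf{cluster} if $d_S>\Lambda\delta_S$. The set $P$ and its singletons are clusters.

Two clusters $S,S'$ are either disjoint or nested. Indeed, otherwise $d_S\le\delta_{S'}$ and $d_{S'}\le\delta_S$, which contradicts the definition. Hence the clusters form a tree with fewer than $2n$ vertices. The \textbf{children} of $S$ are its maximal proper subclusters; they partition $S$ when $|S|\ge2$.

If $T$ is a child of $S$, we claim that
\begin{equation}\label{gap}
d_T\le\delta_S\le(2\Lambda+1)^{|S|-|T|}\,d_T .
\end{equation}
The first inequality is clear. For the second, fix $z\in T$ and let $\rho_1\le\dots\le\rho_q$ be the distances from $z$ to the points of $S\setminus T$. A point of $P\setminus T$ closest to $T$ belongs to $S$, so $\delta_T<\rho_1\le2d_T$. Also $\delta_S\le2\rho_q$. If we had $\rho_{i+1}>(2\Lambda+1)\rho_i$ for some $i$, then $S\cap\overline B(z,\rho_i)$ would be a cluster strictly between $T$ and $S$. This proves \eqref{gap}.

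We choose a \textbf{centre} $c_S\in S$ for every cluster, by letting $S$ inherit the centre of a child of largest cardinality. This is the heavy path rule familiar from the analysis of algorithms \cite{ST}. It ensures that
\begin{equation}\label{heavy}
T\subset S,\quad c_T\ne c_S\qquad\Longrightarrow\qquad|S|\ge2|T| .
\end{equation}

Next we attach two radii to each cluster. Set $a_S=800\delta_S$ if $|S|\ge2$, and $b_S=d_S/8$ if $S\ne P$. For a singleton, take $a_S>0$ so small that $K\cap B(c_S,100a_S)$ is a single arc, on which $r_{c_S}$ has no critical point other than $c_S$. Take $b_P$ so large that $K\subset B(c_P,b_P/4)$. We can arrange that $10a_S<b_S$ in every case. The closed balls $\overline B(c_T,b_T)$ of the children of $S$ are disjoint, and
\begin{equation}\label{nested}
\overline B(c_T,b_T)\subset B(c_S,2\delta_S)\qquad\text{for every cluster }T\subsetneq S .
\end{equation}
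We call a Hill arc \textbf{inner} for $S$ if its origin lies in $S$, and \textbf{outer} otherwise. If the arc is outer with origin $p$, then $4b_S\le|p-c_S|/2$. By Proposition \ref{shape} $(iii)$,
\begin{equation}\label{outer}
\text{at most $C$ pieces of an outer arc meet }\overline B(c_S,4b_S).
\end{equation}

\medskip
\noindent\emph{Step 2: counting the critical scales.}
Let $Z_S$ be the set of critical points of $r_{c_S}|_K$ with $a_S\le r_{c_S}\le b_S$. Let $A_S$ be the set of integers $j$ such that $2^j\le r_{c_S}(x)<2^{j+1}$ for some $x\in Z_S$. We prove that
\begin{equation}\label{scales}
\sum_S|S|\,|A_S|\le Cn^2 .
\end{equation}
Fix a Hill arc $\gamma$ with origin $p$. It is enough to show that the integers produced by points of $\gamma$ contribute at most $Cn$ to this sum.

Consider first the clusters $S$ for which $\gamma$ is inner. For them $a_S\ge800|p-c_S|$. By Proposition \ref{windows} $(ii)$, the values of $r_{c_S}$ on $\gamma\cap Z_S$ lie in an interval $[R/2,2R]$ which depends only on $\gamma$ and on the point $c_S$. So $\gamma$ produces at most three elements of $A_S$.

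If $T\subsetneq S$, then $a_S\ge6400\,b_T$. Hence, among the clusters which contain $p$ and have a given centre, at most one has $\gamma\cap Z_S\ne\emptyset$. The clusters containing $p$ with $\gamma\cap Z_S\neq\emptyset$ thus form a chain with distinct centres. By \eqref{heavy}, the sum of their cardinalities is at most $2n$.

Consider now the pairs $(J,S)$, where $\gamma$ is outer for $S$ and $J$ is a piece of $\gamma$ meeting $Z_S$. By Proposition \ref{windows} $(i)$, the values of $r_{c_S}$ on $J\cap Z_S$ lie between $\dist(c_S,J)$ and $10\dist(c_S,J)$. So $J$ produces at most five elements of $A_S$. Moreover $\dist(c_S,J)\ge a_S/10$, and by \eqref{nested} the piece $J$ misses $Z_T$ for every $T\subsetneq S$. For a given $J$, the clusters which occur are therefore pairwise disjoint.

Fix $z\in P$, and let $(J,S)$ be such a pair with $z\in S$. Then $J$ has a point whose distance from $z$ is at most
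\[
b_S+\delta_S\le d_S/4\le|p-z|/4 .
\]
By Proposition \ref{shape} $(iii)$, at most $C$ pieces have this property, and each determines at most one cluster $S\ni z$. Summing over $z$, we get $\sum_{(J,S)}|S|\le Cn$. This proves \eqref{scales}.

\medskip
\noindent\emph{Step 3: a sweepout around each cluster.}
Fix $S$ and write $c=c_S$. For $j\in A_S$ consider the shells
\[
\Sigma_j=\{2^j\le r_c\le2^{j+1}\}\ \subset\ \Sigma_j^*=\{2^{j-1}\le r_c\le2^{j+2}\}.
\]
For $|\eta|\le\varepsilon_j=2^j/100$, let $N_j(\eta)$ be the number of critical points of $r_{c+\eta}$ on $K\cap\Sigma_j^*$.

A point $\gamma(t)$ is critical exactly when $c+\eta=\gamma(t)+w$ for a normal vector $w$. In our situation $|w|\le5\cdot2^j$, and for each $t$ the relevant vectors $w$ lie in a disc of radius $\varepsilon_j$. The map $(t,w)\mapsto\gamma(t)+w$ has Jacobian $|1-\gamma''\cdot w|$. By the area formula, a part $\Gamma$ of $K\cap\Sigma_j^*$ contributes to the mean value of $N_j$ at most
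\begin{equation}\label{crofton}
\frac{3}{4\varepsilon_j}\int_\Gamma\big(1+5\cdot2^j\kappa\big)\di t .
\end{equation}

Since $2^{j+1}>a_S$, on the part of an inner arc lying in $\Sigma_j^*$ the distance from its origin is between $2^{j-2}$ and $2^{j+3}$. By Proposition \ref{shape}, this part contributes at most $C$ to \eqref{crofton}. There are at most $2|S|$ inner arcs.

A piece $J$ of an outer arc also contributes at most $C$. By Proposition \ref{windows} $(i)$, it carries no critical point unless
\[
2^{j-1}/10<\dist(c,J)\le2^{j+2},
\]
which happens for at most eight values of $j$. Since $2^j\le b_S$, by \eqref{outer} at most $Cn$ pieces are involved altogether. We can therefore choose vectors $\eta_j$, with $|\eta_j|\le\varepsilon_j$, such that
\begin{equation}\label{critical}
\sum_{j\in A_S}N_j(\eta_j)\le C\big(|S|\,|A_S|+n\big).
\end{equation}

Let $\chi$ be the continuous function equal to $1/50$ on $[0.9,2.1]$, equal to $-1/50$ outside $[0.7,3.8]$, and affine on the two remaining intervals. The function $\psi(\rho)=\rho+\chi(\rho)$ is strictly increasing. Define
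\[
f_j=2^j\,\psi\big(2^{-j}r_{c+\eta_j}\big),\qquad
\Phi_S=\max\big\{r_c,\ f_j\ (j\in A_S)\big\}.
\]
By construction, $f_j>r_c$ on $\Sigma_j$ and $f_j<r_c$ outside $\Sigma_j^*$. The function $\Phi_S$ is $2$-Lipschitz, strictly increasing along the rays from $c$, and satisfies $r_c\le\Phi_S\le1.06\,r_c$. Its sublevel sets are finite intersections of balls, hence convex.

By Proposition \ref{shape} $(iv)$, the length of $K$ in $\{\Phi_S\le\tau\}$ is at most $Cn\tau$. The coarea formula then provides levels $\tau^-\in[2a_S,3a_S]$ and $\tau^+\in[b_S/3,b_S/2]$ such that the bodies $D_S^\pm=\{\Phi_S\le\tau^\pm\}$ are admissible and
\begin{equation}\label{boundary}
\#(K\cap\partial D_S^\pm)\le Cn .
\end{equation}
On $D_S^+\setminus D_S^-$ we have $a_S\le r_c\le b_S$.

Let $x$ be a local maximum of $\Phi_S|_K$ in this region. Any of the functions $r_c,f_j$ which equals $\Phi_S$ at $x$ has a local maximum along $K$ at $x$. That function cannot be $r_c$. Indeed, $x$ would then belong to $Z_S$, hence to some $\Sigma_j$ with $j\in A_S$, where $f_j>r_c$. So it is some $f_j$, and $x$ is one of the points counted by $N_j(\eta_j)$.

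On each component of $K\cap(D_S^+\setminus D_S^-)$, the number of local minima exceeds that of local maxima by at most one. From \eqref{critical}, \eqref{boundary} and Proposition \ref{gluing} $(i)$ we deduce
\begin{equation}\label{thin}
\beta(D_S^+)\le\beta(D_S^-)+C\big(|S|\,|A_S|+n\big).
\end{equation}

\medskip
\noindent\emph{Step 4: the regions between the clusters.}
Let $|S|\ge2$. By \eqref{nested}, the bodies $D_T^+$ of the children of $S$ lie in the interior of $D_S^-$, and they are disjoint. Put $E_S=D_S^-\setminus\bigcup_TD_T^+$.

If an arc has its origin $p$ in the child $T$, then $d_T/30\le r_p\le C\delta_S$ on $E_S$. By Proposition \ref{shape} $(ii)$ and \eqref{gap}, its total curvature in $E_S$ is at most $C(|S|-|T|)$. For a fixed arc, the sum of these bounds over the clusters containing $p$ telescopes to at most $Cn$. By \eqref{outer}, an outer arc has total curvature at most $C$ in $E_S$. Since there are $n$ arcs and fewer than $2n$ clusters,
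\begin{equation}\label{thick}
\sum_{|S|\ge2}\int_{K\cap E_S}\kappa\,\di t\le Cn^2 .
\end{equation}

If $S$ is a singleton, $D_S^-$ is a round ball meeting $K$ in an unknotted arc, and $\beta(D_S^-)=1$. At the other end of the tree, $K$ lies in the interior of $D_P^+$. Applying \eqref{thin} and Proposition \ref{gluing} $(ii)$ at every vertex of the tree, we obtain
\begin{align*}
\br(K)=\beta(D_P^+)\le{}&|P|+C\sum_S\big(|S|\,|A_S|+n\big)\\
&+\sum_{|S|\ge2}\Big(\frac1\pi\int_{K\cap E_S}\kappa\,\di t+2\,\#(K\cap\partial E_S)\Big).
\end{align*}
Each boundary $\partial D_S^\pm$ occurs at most once in the last sum. By \eqref{scales}, \eqref{boundary} and \eqref{thick}, the right-hand side is at most $Cn^2$.
\end{proof}

\begin{corollary}\label{integral}
Let $K\subset\Q_3$ be a generic knot of conformal length $L$, and set $\mu_1^-=\max\{-\mu_1,0\}$. Then
\[
\ind(K)^2\le\frac L2\int_K\mu_1^-\,\di s,\qquad\text{and hence}\qquad\br(K)\le CL\int_K\mu_1^-\,\di s .
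\]
\end{corollary}

\begin{proof}
Put $W=\mu_1^-/2$ and $X=L\int_KW\di s$. A function vanishing at the ends of an interval $I$ satisfies $y^2\le\frac14|I|\int_I\dot y^2$. So the index form is non-negative on such functions when $|I|\int_IW\le4$, and positive definite when the inequality is strict.

We first check that $X\ge4$. Otherwise, cut $K$ open at a point $p$. The solution of \eqref{hill} with $y(0)=0$ and $y'(0)=1$ then stays positive up to and including the other end. By Lemma \ref{wronskian}, $r_p/y$ is non-decreasing, and it tends to $1$ as $t\to0$. This is impossible, since the curve returns to $p$.

Now cut $K$ into consecutive intervals $I_1,\dots,I_q$ with $|I_i|\int_{I_i}W\le4$, where equality holds for $i<q$. As in Lemma \ref{cutting}, $\ind(K)\le q$. The Cauchy--Schwarz inequality gives $2(q-1)\le\sqrt X$, so $q\le1+\sqrt X/2\le\sqrt X$. The second inequality follows from Theorem \ref{upper}.
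\end{proof}

\section{Knots of small conformal index}\label{sec:examples}

Both constructions of this section use two elementary operations, performed near a point which we take as the origin.

The first is \textbf{slow braiding}. Let $\omega:\R\to\mathbb S^2$ be smooth and locally constant outside $(0,1)$. For $\delta,r_1>0$ consider the curve
\[
x(r)=r\,\omega\big(\delta\log(r/r_1)\big),\qquad r\ge0 .
\]
It is a straight radius for $r\le r_1$ and for $r\ge r_1e^{1/\delta}$. As $\delta\to0$ we have $|x'|=1+O(\delta)$ and $|x''|=O(\delta)/r$. Hence it satisfies \eqref{hardy} when $\delta$ is small. By choosing $\delta$ first and then $r_1$, we can realize any braid of $\mathbb S^2$ inside a given ball, with strands that satisfy \eqref{hardy}.

The second is the \textbf{resolution} of a multiple point. Let $M$ distinct diameters of the ball $B(0,r_1)$ lie in a plane with unit normal $\nu$. Displace the $i$-th of them by $\varepsilon' i\,\zeta(|x|/r_1)\,\nu$, where $\zeta$ is a fixed cut-off function equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. The new strands are disjoint. For small $\varepsilon'>0$, the distance from the origin has a single critical point on each of them, so they form a trivial tangle. Its isotopy class does not depend on $\varepsilon'$, nor, up to scaling, on $r_1$. Once $r_1$ is fixed, the perturbation can be made arbitrarily small in $C^2$.

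We shall also use the fact that two trivial tangles with the same endpoints differ by a braid in a collar of the boundary sphere. Indeed, some orientation preserving homeomorphism of the ball carries one to the other, and an isotopy from its boundary values to the identity traces the braid.

\begin{proposition}\label{converse}
Every knot type of bridge number $b$ has a representative with $\ind\le4b$.
\end{proposition}

\begin{proof}
Take $b$ distinct coplanar lines through the origin. They are circles of $\Q_3$ meeting at $0$ and $\infty$. Resolving these two points, the second one after inversion in the unit sphere, produces two trivial tangles. The given knot is a union of two trivial tangles with $b$ strands, so it is obtained by inserting a suitable braid between them.

Insert this braid slowly in the unit ball, before resolving. Cut the curve at its $2b$ passages through $0$ and $\infty$, and at its $2b$ points on the unit sphere. The inner arcs satisfy \eqref{hardy}, and the outer ones become segments after inversion. Condition \eqref{hardy} persists under small resolutions, and Lemma \ref{cutting} applies.
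\end{proof}

In that construction all strands take part in the braiding, and each has to be cut. If only one strand moves, only that strand has to be cut. The next theorem exploits this.

We recall from \cite{Pr} the facts we need on Fox colourings. Let $\col(K)$ be the dimension of the $\mathbb F_3$-vector space of Fox $3$-colourings of a link $K$. Then $\col(K)\le\br(K)$, and each split unknotted component adds $1$ to $\col(K)$. Moreover $\col(K)$ is unchanged by a \textbf{$3$-move}, that is, by inserting three half-twists of the same sign in two parallel strands.

\begin{theorem}\label{sharp}
For every even $M\ge2$ there is a smooth knot $K$ with
\[
\ind(K)\le CM,\qquad\br(K)\ge\frac{M(M-1)}2 .
\]
\end{theorem}

\begin{proof}
Fix, independently of $M$, a smooth convex curve $\Gamma$ in the plane $z=0$ which contains the segment $[-2,2]$ of the $x$-axis. Cut it into $C_0$ arcs satisfying \eqref{hardy}. Choose $M$ points $o_1,\dots,o_M$, in this order, in the interior of the segment. Let $w$ be a smooth function on $[-2,2]$ which vanishes exactly at these points and is affine near each of them.

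Consider the $M$ strands
\[
x\longmapsto\big(x,\,0,\,\varepsilon\,i\,w(x)\big),\qquad i=1,\dots,M,
\]
which lie in the plane $y=0$. Continue them along the rest of $\Gamma$ by a fixed braid, scaled by $\varepsilon$ in the normal directions, so that they close up to a single curve $K_0$. The only multiple points of $K_0$ are $o_1,\dots,o_M$. As $\varepsilon\to0$, $K_0$ converges in $C^2$ to the $M$-fold cover of $\Gamma$. We fix $\varepsilon$ so small that $C_0M$ points cut $K_0$ into arcs satisfying \eqref{hardy}.

Choose small disjoint balls $B_a$ centred at the points $o_a$, in which $K_0$ consists of $M$ diameters. Let $\theta_a$ be the trivial tangle obtained by resolving $o_a$. The sphere $\partial B_a$ carries $M$ endpoints on the left of $o_a$ and $M$ on the right. Let $\theta_a'$ be the trivial tangle which joins, on each side, the endpoints of strands $2i-1$ and $2i$ by disjoint arcs in the plane $y=0$. Then $\theta'_a$ is obtained from $\theta_a$ by a braid $\sigma_a$ on $2M$ points of the sphere.

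Single out one of these points, and join it to the others by arcs with disjoint interiors. The half-twists $h_2,\dots,h_{2M}$ along these arcs generate the braid group. Write $\sigma_a$ as a word in them, and replace every letter $h_i^{\pm1}$ by $h_i^{\mp2}$. Each replacement is a $3$-move. The full twist $h_i^2$ is represented by a braid in which the distinguished point travels once around the $i$-th point, while all the others stay fixed. Hence the new word is a braid $\pi_a$ in which \emph{only the distinguished point moves}.

In each $B_a$, realize $\pi_a$ by slow braiding. This changes only one of the $2M$ radii. Add the two ends of that radius to the cut points of $K_0$, and discard any cut point between them. Finally, resolve the points $o_a$ by perturbations so small that all the arcs still satisfy \eqref{hardy}. The resulting curve $K$ is embedded, and it is connected because the braids $\pi_a$ are pure. Lemma \ref{cutting} gives $\ind(K)\le(C_0+2)M$.

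By construction, a sequence of $3$-moves turns $K$ into the link $K'$ obtained from $K_0$ by placing $\theta_a'$ in every $B_a$. Between two consecutive points $o_a$ and $o_{a+1}$, the link $K'$ has $M/2$ planar components, which bound disjoint discs missing the rest of $K'$. Therefore
\[
\br(K)\ge\col(K)=\col(K')\ge\frac{M(M-1)}2 . \qedhere
\]
\end{proof}

\begin{remark}
Let $\iota$ be the least conformal index in a knot type of bridge number $b$. We have shown that $c\sqrt b\le\iota\le4b$ for an absolute constant $c>0$, and that the lower bound gives the correct order for an infinite family of knots. The knots in Proposition \ref{converse} and Theorem \ref{sharp} may be taken generic, because generic curves are dense \cite{CSW,MMR} and \eqref{hardy} is an open condition.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{gluing}]
$(i)$ The map $x\mapsto\Phi(x)(x-c)/|x-c|$ is a homeomorphism which takes $D^\pm$ to concentric balls and $\Phi$ to the radial function. Take a homeomorphism realizing $\beta(D^-)$, and extend its boundary values radially across the shell between the two balls. The extension takes the level sets of $\Phi$ to concentric spheres. Since $K$ crosses $\partial D^-$, no local minimum appears there, and the inequality follows.

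$(ii)$ We begin with an equivalent description of $\beta$. A tangle in the unit ball which avoids the centre also avoids some radius. Delete a small ball around the centre and a thin cone around that radius. What is left is a solid cylinder, whose horizontal discs lie in concentric spheres and whose top contains the endpoints. This operation is reversible. Hence $\beta(D)$ is also the least number of local minima of the height, among the tangles in a vertical solid cylinder which have their endpoints on the top and are homeomorphic to $(D,K\cap D)$.

By Milnor's formula \cite{Mi}, the mean number of critical points of a linear height function on $K\cap E$ is $\pi^{-1}\int_{K\cap E}\kappa\,\di t$. Fix an interior point of $D$ and of each $D_i$. We choose a vertical direction for which the number of critical points does not exceed the mean. We may also require that, for each body, the points where $K$ meets its boundary lie in distinct open half-planes bounded by the vertical line through the chosen interior point.

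Place a small and very thin vertical cylinder $Y_i$ around the chosen point of $D_i$. Join each point of $K\cap\partial D_i$ to the top of $Y_i$, inside its own half-plane, by a segment ending above $Y_i$ followed by a descending vertical segment. These arcs lie in distinct half-planes, so they form a product in the shell between $\partial D_i$ and $\partial Y_i$. Up to an isotopy fixing $\partial D_i$, we may thus replace $K\cap D_i$ by these arcs together with a homeomorphic tangle in $Y_i$.

By the first paragraph, the tangle in $Y_i$ is isotopic, with its endpoints fixed, to a tangle with $\beta(D_i)$ local minima topped by a braid. Here we use that every braid of the sphere comes from a braid of a disc. The braid adds no local minimum, and each of the connecting arcs adds at most one.

Finally, extend each endpoint on $\partial D$ within its half-plane. First go radially, until the vertical line through the moving point misses $D$. Then go vertically up to the top of a large cylinder containing the whole configuration. This does not change the homeomorphism type of the tangle, and it adds at most two local minima for each endpoint. Adding up the local minima gives the inequality.
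\end{proof}

\end{document}
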